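\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{A short proof of the stability of smooth transonic flows\\ for a quasi two dimensional steady Euler flow model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Weng and Xin on smooth transonic flows with nonzero vorticity for a quasi two dimensional model of a De Laval nozzle. In suitable unknowns the whole model is a symmetric system with Dirichlet data at the entrance, and its streamwise coefficient matrix is diagonal and nondecreasing along the background flow. A power of the background velocity makes the system positive. One energy inequality then controls all derivatives across the sonic curve, the linear problem is deformed to three scalar ordinary differential equations, and a single contraction gives the flow. The hypotheses on the boundary data are weakened from H\"older to Sobolev regularity.
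\end{abstract}

\section{Introduction and the main result}

\subsection{The motivations}

A gas driven through a converging-diverging nozzle can pass from subsonic to supersonic speed without a shock. The steady equations for such a flow, said to be of Meyer type \cite{Bers}, change type across a sonic curve that is not known in advance. Wang and Xin \cite{WangXin} constructed irrotational flows of this kind in nozzles with sufficiently flat throats. Weng and Xin \cite{WX} introduced a quasi two dimensional model, and proved that it has smooth transonic flows with both nonzero vorticity and positive acceleration at the sonic points.

Their proof separates the flow into a potential part and a vortical part. The first is governed by a second order equation of mixed type, and the coupling between the two parts threatens a loss of derivatives. Most of their analysis is spent on these two issues, which suggests the following question.

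\medskip
\noindent{\bf Problem.} \textit{Can these flows be obtained directly from the first order equations, by an argument that treats the subsonic, sonic and supersonic points alike?}
\medskip

We show that they can.

\subsection{The model and the background flow}

Let $L_0<0<L_1$ and $\Omega=(L_0,L_1)\times(-1,1)$, and write $\p_i=\p_{x_i}$. The model of \cite{WX} is
\begin{equation}\label{model}
\begin{cases}
\p_1(a\rho u_1)+\p_2(a\rho u_2)=0,\\
\rho u_1\p_1u_i+\rho u_2\p_2u_i+\p_i(\rho^\gamma)=0,\qquad i=1,2,
\end{cases}
\end{equation}
in $\Omega$, where $\gamma>1$ and the positive function $a=a(x_1)\in C^\infty([L_0,L_1])$ satisfies
\begin{equation}\label{nozzle}
a'<0\ \text{ on }[L_0,0),\qquad a'>0\ \text{ on }(0,L_1],\qquad a''(0)>0.
\end{equation}
The enthalpy $\eta$, the sound speed $c$, the Bernoulli function $B$ and the Mach number $M$ are given by
\[
\eta=\frac{\gamma\rho^{\gamma-1}}{\gamma-1},\qquad c^2=(\gamma-1)\eta,\qquad B=\eta+\frac{u_1^2+u_2^2}{2},\qquad M^2=\frac{u_1^2+u_2^2}{c^2}.
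\]

Fix a subsonic state $(\rho_0,u_0)$ with $\rho_0,u_0>0$ and Bernoulli constant $B_0$. For $0<u<\sqrt{2B_0}$, let $\rho(u)$ be the density with enthalpy $B_0-u^2/2$, and put $m(u)=u\rho(u)$. The sonic speed is $c_*=\sqrt{2(\gamma-1)B_0/(\gamma+1)}$. As in \cite{WX}, the throat is assumed to be critical:
\begin{equation}\label{choke}
a(L_0)\rho_0u_0=a(0)m(c_*).
\end{equation}
A one dimensional flow with entrance state $(\rho_0,u_0)$ is then a solution of $a\,m(\bar u)=a(0)m(c_*)$, with $\bar\rho=\rho(\bar u)$. Bars will denote quantities evaluated on this flow.

\begin{proposition}\label{background}
Under \eqref{nozzle} and \eqref{choke}, there is exactly one such flow that is subsonic for $x_1<0$ and supersonic for $x_1>0$. It is smooth, and $s:=\bar u'/\bar u>0$ on $[L_0,L_1]$. Moreover,
\begin{equation}\label{ident}
\bar\eta'=-s\bar u^2,\qquad b:=\frac{a'}{a}=s(\bar M^2-1),\qquad (\bar M^2)'=s\bar M^2\big(2+(\gamma-1)\bar M^2\big).
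\end{equation}
\end{proposition}

\begin{proof}
Since $m'=\rho(1-u^2/c^2)$, the only critical point of $m$ is a nondegenerate maximum at $c_*$. Also $m\to0$ at both ends of its interval. Hence
\[
\Phi(u)=\operatorname{sgn}(u-c_*)\sqrt{1-m(u)/m(c_*)},\qquad
\Psi(x_1)=\operatorname{sgn}(x_1)\sqrt{1-a(0)/a(x_1)}
\]
are smooth with positive derivatives, $\Phi$ maps onto $(-1,1)$, and $|\Psi|<1$. The required flow is characterized by $\Phi(\bar u)=\Psi$, so $\bar u=\Phi^{-1}\circ\Psi$. Differentiating $\bar\eta=B_0-\bar u^2/2$, $a\,m(\bar u)=\text{const}$ and $\bar M^2=\bar u^2/((\gamma-1)\bar\eta)$ gives \eqref{ident}.
\end{proof}

\subsection{Smooth transonic flows with nonzero vorticity}

The background flow is perturbed through the boundary conditions
\begin{equation}\label{bc}
B(L_0,x_2)=B_0+\epsilon B_{in}(x_2),\qquad u_2(L_0,x_2)=\epsilon h_1(x_2),\qquad u_2(x_1,\pm1)=0.
\end{equation}
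Nothing is prescribed at the exit.

\begin{theorem}\label{main}
Let $(\bar\rho,\bar u)$ be the flow of Proposition \ref{background}. Let $h_1\in H^3(-1,1)$ and $B_{in}\in H^4(-1,1)$ satisfy
\begin{equation}\label{compat}
h_1(\pm1)=h_1''(\pm1)=B_{in}'(\pm1)=0.
\end{equation}
There are positive constants $\epsilon_0$ and $C$, depending only on the background flow and on $h_1,B_{in}$, such that for $0<\epsilon<\epsilon_0$ the problem \eqref{model}, \eqref{bc} has a solution $(u_1,u_2,B)\in (H^3(\Omega))^2\times H^4(\Omega)$ with
\begin{equation}\label{mainest}
\|u_1-\bar u\|_{H^3(\Omega)}+\|u_2\|_{H^3(\Omega)}+\|B-B_0\|_{H^4(\Omega)}\le C\epsilon.
\end{equation}
It is the only solution in a $W^{1,\infty}(\Omega)$ neighborhood of $(\bar u,0,B_0)$ that depends only on the background flow. In particular, it is the only solution satisfying \eqref{mainest}. Its vorticity is nonzero unless $B_{in}$ is constant, in which case the flow is irrotational.

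Moreover, the sonic points form a curve $x_1=\xi(x_2)$ with
\begin{equation}\label{sonic}
\|\xi\|_{C^1([-1,1])}\le C\epsilon,
\end{equation}
and the flow is subsonic for $x_1<\xi(x_2)$ and supersonic for $x_1>\xi(x_2)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of \cite{WX}, which assumes in addition that $h_1\in C^{3,\alpha}$, $B_{in}\in C^{4,\alpha}$ and $B_{in}'''(\pm1)=0$. The choice $B_{in}=0$ gives the irrotational theorem of that paper.
\end{remark}

The analysis of accelerating transonic flows by linear equations of Keldysh type goes back to Kuz'min \cite{Kuzmin}. Following his approach, Weng and Xin \cite{WX} add a third order term to the potential equation and construct Galerkin approximations. They obtain higher derivatives by cut-off arguments in a longer nozzle, near whose exit the equation is made elliptic. Vorticity is then included by a deformation-curl decomposition and a two-layer iteration, which is closed by Schauder estimates near the entrance. Bae, Duan and Xie \cite{BDX} developed a general $H^m$ theory for Keldysh equations, also by singular perturbation and extension, and applied it to the Euler-Poisson system. Three dimensional irrotational and Beltrami flows with an external force were treated in \cite{WX3}.

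Our framework is Friedrichs' theory of symmetric positive systems \cite{Friedrichs}. The closest work in method is the recent paper of Weng and Yang \cite{WY} on transonic spiral flows. They also estimate the whole first order Euler system with a suitable weight, control the boundary traces, and conclude by a contraction in $L^2$. In their problem the sonic surface is noncharacteristic, and radial derivatives are recovered by inverting the radial coefficient matrix. In the nozzle problem the corresponding matrix is singular at the sonic line, so that step is not available.

The proof of Theorem \ref{main} has three ingredients.
\begin{enumerate}[(i)]
\item In the unknowns $(\eta,\ \eta+u_1^2/2,\ u_2)$, the model is a symmetric system whose $\p_1$ coefficient $A_1$ is diagonal. The entrance conditions prescribe exactly the two components that correspond to its positive entries. With the weight $\bar u^{-2-\kappa}$, for an explicit $\kappa>0$, positivity follows by completing one square.

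\item Along the background flow, $\bar A_1'\ge0$. Thus the same energy inequality applies to every derivative of the solution on the whole domain. This sign is a first order counterpart of Kuz'min's conditions. Related conditions for symmetric positive systems were introduced by Moser \cite{Moser}; see also \cite{Tso,CCSWY}. The inequality also bounds the entrance trace in $H^3$, which gives $B\in H^4$ after the flow has been constructed.

\item After a Fourier truncation of the $\p_2$ term, the linear operator is a bounded perturbation of a diagonal ordinary differential operator, which is inverted explicitly. The standard continuity argument of perturbation theory (compare \cite{Kato}) then gives existence, with no change in the order of the equations or in the boundary conditions.
\end{enumerate}
Two devices are taken from \cite{WX}: reflection across the walls, and the representation of $B$ through the stream function. No theorem from the works above is used. We need only elementary facts about Sobolev spaces and ordinary differential equations, and the contraction principle.

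Section \ref{linear} derives the symmetric system and solves the linear problem. Section \ref{nonlinear} proves Theorem \ref{main}.

\section{The stability analysis for a symmetric positive system}\label{linear}

In this section, constants depend only on the background flow unless stated otherwise.

\subsection{The symmetric form of the model}

For Lipschitz flows with $\rho>0$, the system \eqref{model} is equivalent to
\begin{align*}
\mathcal E_0&:=c^{-2}(u_1\p_1\eta+u_2\p_2\eta)+\p_1u_1+\p_2u_2+bu_1=0,\\
\mathcal E_i&:=u_1\p_1u_i+u_2\p_2u_i+\p_i\eta=0,\qquad i=1,2.
\end{align*}
Near the background flow we use the unknown
\[
V=(V_1,V_2,V_3)=\big(\eta-\bar\eta,\ \ \eta+\tfrac12u_1^2-B_0,\ \ u_2\big),
\]
so that
\begin{equation}\label{recover}
u_1=\sqrt{\bar u^2+2(V_2-V_1)},\qquad c^2=\bar c^2+(\gamma-1)V_1,\qquad B=B_0+V_2+\tfrac12V_3^2.
\end{equation}
Put $w=u_2/u_1$ and $M_1=u_1/c$. Since $u_2\p_2u_1=w\p_2(V_2-V_1)$, we have
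\begin{align*}
u_1\mathcal E_0-\mathcal E_1&=(M_1^2-1)\p_1V_1+w(M_1^2+1)\p_2V_1-w\p_2V_2+u_1\p_2V_3+(M_1^2-1)\bar\eta'+bu_1^2,\\
\mathcal E_1&=\p_1V_2-w\p_2V_1+w\p_2V_2,\\
u_1\mathcal E_2&=u_1^2\p_1V_3+u_1\p_2V_1+u_1u_2\p_2V_3.
\end{align*}
By \eqref{ident} and \eqref{recover}, the undifferentiated term in the first line is
\[
(M_1^2-1)\bar\eta'+bu_1^2=s\big[\bar u^2u_1^2(\bar c^{-2}-c^{-2})+\bar u^2-u_1^2\big]
=s\big[(2+(\gamma-1)\bar M^2M_1^2)V_1-2V_2\big].
\]
Therefore, for small $V$, the model is equivalent to
\begin{equation}\label{system}
L[V]V=0,\qquad L[V]:=A_1(x_1,V)\p_1+A_2(x_1,V)\p_2+A_0(x_1,V),
\end{equation}
where $A_1=\diag(M_1^2-1,\,1,\,u_1^2)$ and
\[
A_2=\begin{pmatrix}w(M_1^2+1)&-w&u_1\\-w&w&0\\u_1&0&u_1u_2\end{pmatrix},\qquad
A_0=s\begin{pmatrix}2+(\gamma-1)\bar M^2M_1^2&-2&0\\0&0&0\\0&0&0\end{pmatrix}.
\]
These matrices are smooth in $(x_1,V)$ for small $V$. Write $\bar A_i(x_1)=A_i(x_1,0)$.

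\begin{lemma}\label{positive}
Let $\kappa=(\gamma-1)\bar M^4(L_0)$ and $\mu=\bar u^{-2-\kappa}$. Then on $[L_0,L_1]$,
\[
\bar A_1'\ge0\qquad\text{and}\qquad Q_1:=\bar A_0+\bar A_0^T-\mu^{-1}(\mu\bar A_1)'>0.
\]
\end{lemma}

\begin{proof}
By \eqref{ident}, $\bar A_1'=s\diag\big(2\bar M^2+(\gamma-1)\bar M^4,\,0,\,2\bar u^2\big)\ge0$. Since $\mu'/\mu=-(2+\kappa)s$, for $z\in\mathbb R^3$ we get
\[
s^{-1}z\cdot Q_1z=2(z_1-z_2)^2+\big((\gamma-1)\bar M^4-\kappa\big)z_1^2+\kappa\big(\bar M^2z_1^2+z_2^2+\bar u^2z_3^2\big).
\]
The middle term is nonnegative because $\bar M$ is increasing.
\end{proof}

\subsection{The energy estimates for the linear problem}

The walls will be removed by reflection, so we work on
\[
D=(L_0,L_1)\times\T,\qquad \T=\mathbb R/4\mathbb Z,\qquad \Gamma=\{L_0\}\times\T.
\]
Denote the norms of $L^2(D)$, $H^k(D)$ and $L^2(\Gamma)$ by $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\Gamma$, and put $V^\flat=(V_2,V_3)$. For the rest of this section, $A_0,A_1,A_2$ are arbitrary real $3\times3$ matrix functions on $D$, with $A_1$ diagonal and $A_2$ symmetric, and $E_i=A_i-\bar A_i$. The linear problem is
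\begin{equation}\label{lin}
A_1\p_1V+A_2\p_2V+A_0V=f\ \text{ in }D,\qquad V^\flat=g\ \text{ on }\Gamma.
\end{equation}

Let $\Lambda=1+\max|(\bar M^2)'|$, and fix $K>4\Lambda$ so large that $Q_0:=2KI-\mu^{-1}(\mu\bar A_1)'>0$. We prove the estimates for the whole family
\begin{equation}\label{family}
\cL_\tau=A_1\p_1+\tau\big(\Pi A_2\p_2\Pi+A_0\big)+(1-\tau)K,\qquad 0\le\tau\le1.
\end{equation}
Here $\Pi$ is either the identity or the projection $\Pi_N$ onto the Fourier modes $e^{i\pi kx_2/2}$ with $|k|\le N$. In both cases $\Pi$ is an orthogonal projection in $L^2(D)$ and in $L^2(\Gamma)$, and it commutes with derivatives and with functions of $x_1$. The operator in \eqref{lin} corresponds to $\tau=1$ and $\Pi=I$. The constants in the next two lemmas are independent of $\tau$ and $\Pi$.

\begin{lemma}[$L^2$ estimate]\label{L2}
There is $\delta_1>0$ such that, if $\max_i\|E_i\|_{W^{1,\infty}(D)}<\delta_1$, then for all $W\in H^1(D)$ and $j=0,1,2,3$,
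\begin{equation}\label{L2est}
\|W\|+\|W\|_\Gamma\le C\big(\|(\cL_\tau+j\bar A_1')W\|+\|W^\flat\|_\Gamma\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $A_1=\diag(\alpha_1,\alpha_2,\alpha_3)$. For small $\delta_1$ we have
\begin{equation}\label{signs}
\alpha_1(L_0,\cdot)<0<\alpha_1(L_1,\cdot),\qquad \alpha_2>0,\qquad\alpha_3>0,\qquad \sup|\p_1\alpha_1|<\Lambda,
\end{equation}
and the first three conditions hold with a uniform margin. Since $A_2$ is symmetric and $\p_2\bar A_2=0$,
\[
2\int_D\mu W\cdot\Pi A_2\p_2\Pi W=-\int_D\mu\,\Pi W\cdot(\p_2E_2)\Pi W=O(\delta_1)\|W\|^2.
\]
Integration by parts in $x_1$ therefore gives
\begin{align*}
2\int_D\mu W\cdot(\cL_\tau+j\bar A_1')W={}&\int_D\mu W\cdot\big(\tau Q_1+(1-\tau)Q_0+2j\bar A_1'\big)W+O(\delta_1)\|W\|^2\\
&+\Big[\int_\T\mu W\cdot A_1W\,dx_2\Big]_{x_1=L_0}^{x_1=L_1}.
\end{align*}
By Lemma \ref{positive}, the first line on the right is at least $C^{-1}\|W\|^2$ if $\delta_1$ is small. By \eqref{signs}, the exit contributes a nonnegative term, and the entrance contributes at least $C^{-1}\|W_1\|_\Gamma^2-C\|W^\flat\|_\Gamma^2$. The Cauchy-Schwarz inequality yields \eqref{L2est}.
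\end{proof}

\begin{lemma}[$H^3$ estimate]\label{H3}
There is $\delta_2>0$ such that, if $\delta:=\max_i\|E_i\|_3<\delta_2$, then the hypothesis of Lemma \ref{L2} holds and, for all $V\in H^4(D)$,
\begin{equation}\label{H3est}
\|V\|_3+\|V\|_{H^3(\Gamma)}\le C\big(\|\cL_\tau V\|_3+\|V^\flat\|_{H^3(\Gamma)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from $H^3(D)\subset W^{1,\infty}(D)$. Order the multi-indices by declaring $\sigma\prec\beta$ if $|\sigma|<|\beta|$, or if $|\sigma|=|\beta|$ and $\sigma_1<\beta_1$. Put $f=\cL_\tau V$ and, for $|\beta|\le3$,
\[
n_\beta=\|\p^\beta V\|+\|\p^\beta V\|_\Gamma,\qquad
r_\beta=\|f\|_3+\|V^\flat\|_{H^3(\Gamma)}+\delta\|V\|_3+\sum_{\sigma\prec\beta}n_\sigma.
\]
We claim that $n_\beta\le Cr_\beta$.

The Leibniz rule gives
\begin{equation}\label{leibniz}
(\cL_\tau+\beta_1\bar A_1')\p^\beta V=\p^\beta f+R_\beta+S_\beta,
\end{equation}
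where $R_\beta$ collects the remaining terms in which a derivative falls on some $\bar A_i$, and $S_\beta$ collects those in which a derivative falls on some $E_i$.

The matrices $\bar A_i$ depend only on $x_1$. Hence $R_\beta$ is a combination, with bounded coefficients, of $\p^\sigma V$ and $\Pi\p^\sigma V$ with $\sigma\prec\beta$. Indeed, its only term of order $|\beta|$ is $-\tau\beta_1\bar A_2'\Pi\p_1^{\beta_1-1}\p_2^{\beta_2+1}V$. Thus
\[
\|R_\beta\|+\|R_\beta\|_\Gamma\le C\sum_{\sigma\prec\beta}n_\sigma.
\]

Apart from factors $\Pi$, the terms of $S_\beta$ have the form $\nabla^kE_i\,\nabla^lV$ with $1\le k\le3$ and $k+l\le4$. So do the terms of $\nabla S_\beta$ when $|\beta|\le2$. For $k=1,2,3$, estimate the two factors in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$, respectively. The Sobolev and trace inequalities give
\[
\|S_\beta\|\le C\delta\|V\|_3\quad(|\beta|\le3),\qquad
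\|S_\beta\|_\Gamma\le C\|S_\beta\|_1\le C\delta\|V\|_3\quad(|\beta|\le2).
\]

Lemma \ref{L2}, applied to \eqref{leibniz}, now shows that $n_\beta\le C(r_\beta+\|\p^\beta V^\flat\|_\Gamma)$. If $\beta_1=0$, the last norm is at most $\|V^\flat\|_{H^3(\Gamma)}$. If $\beta_1\ge1$, use \eqref{leibniz} for $\sigma=(\beta_1-1,\beta_2)$, in the form
\[
A_1\p^\beta V=\p^\sigma f+R_\sigma+S_\sigma-\tau\Pi A_2\Pi\p_2\p^\sigma V-\big(\tau A_0+(1-\tau)K+\sigma_1\bar A_1'\big)\p^\sigma V.
\]
Here $|\sigma|\le2$, and both $\sigma$ and $(\sigma_1,\sigma_2+1)$ precede $\beta$. So the right side is bounded in $L^2(\Gamma)$ by $Cr_\beta$. Since $A_1$ has a bounded inverse on $\Gamma$, we get $\|\p^\beta V\|_\Gamma\le Cr_\beta$. This proves the claim.

Induction along $\prec$ gives
\[
\sum_{|\beta|\le3}n_\beta\le C\big(\|f\|_3+\|V^\flat\|_{H^3(\Gamma)}+\delta\|V\|_3\big),
\]
and the last term is absorbed if $\delta_2$ is small.
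\end{proof}

\subsection{The construction of solutions to the linear problem}

At $\tau=0$ the system decouples.

\begin{lemma}\label{ode}
If $A_1$ is smooth on $\overline D$ and satisfies \eqref{signs}, then for all smooth $f$ and $g$ there is $V\in C^4(\overline D)$ with $\cL_0V=f$ in $D$ and $V^\flat=g$ on $\Gamma$.
\end{lemma}

\begin{proof}
The equations are $\alpha_i\p_1V_i+KV_i=f_i$. For $i=2,3$ they are regular linear ordinary differential equations with data at $x_1=L_0$, and their solutions are smooth.

For $i=1$, let $X_t$ be the flow of the vector field $(-\alpha_1,0)$. By \eqref{signs} this field points into $D$ at both ends, so $X_t(\overline D)\subset\overline D$ for $t\ge0$. Set
\[
V_1(x)=\int_0^\infty e^{-Kt}f_1(X_t(x))\,dt.
\]
Let $\chi$ be the first component of $X_t$; the second is $x_2$. For $|\beta|\ge1$, differentiating $\dot\chi=-\alpha_1(\chi,x_2)$ gives
\[
\frac{d}{dt}\p^\beta\chi=-(\p_1\alpha_1)(X_t)\,\p^\beta\chi+G_\beta.
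\]
The term $G_\beta$ is bounded if $|\beta|=1$. Otherwise it is a sum, with bounded coefficients, of products of lower order derivatives of $X_t$ whose orders add up to $|\beta|$. Since $\sup|\p_1\alpha_1|<\Lambda$, Gronwall's inequality and induction give $|\p^\beta X_t|\le C_\beta e^{|\beta|\Lambda t}$, with $C_\beta$ depending on $\alpha_1$. As $K>4\Lambda$, the integral may be differentiated four times, and $V_1\in C^4(\overline D)$. Finally, differentiating
\[
V_1(X_t(x))=e^{Kt}\int_t^\infty e^{-Kt'}f_1(X_{t'}(x))\,dt'
\]
at $t=0$ gives $-\alpha_1\p_1V_1=KV_1-f_1$.
\end{proof}

\begin{proposition}\label{solve}
If $\max_i\|E_i\|_3<\delta_2$, then for every $f\in H^3(D)$ and $g\in H^3(\Gamma)$ the problem \eqref{lin} has a unique solution $V\in H^3(D)$, and
\begin{equation}\label{solveest}
\|V\|_3+\|V\|_{H^3(\Gamma)}\le C_*\big(\|f\|_3+\|g\|_{H^3(\Gamma)}\big).
\end{equation}
\end{proposition}

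\begin{proof}
Uniqueness follows from Lemma \ref{L2}. Choose smooth diagonal matrices $A_1^N\to A_1$ in $H^3(D)$ with $\|A_1^N-\bar A_1\|_3<\delta_2$. Fix $N$, and define $\cL_\tau^N$ by \eqref{family} with $A_1^N$ in place of $A_1$ and with $\Pi=\Pi_N$. Consider
\[
T_\tau:H^4(D)^3\to Y:=H^3(D)^3\times H^3(\Gamma)^2,\qquad T_\tau V=(\cL_\tau^NV,\,V^\flat|_\Gamma).
\]
The operator $\Pi_NA_2\p_2\Pi_N+A_0-K$ is bounded on $H^3(D)$, with a norm depending on $N$. Together with Lemma \ref{H3}, this gives a constant $C_N$ such that
\[
\|(T_\tau-T_{\tau'})V\|_Y\le C_N|\tau-\tau'|\,\|T_\tau V\|_Y,\qquad \tau,\tau'\in[0,1].
\]
Suppose that $T_\tau$ has dense range and $C_N|\tau-\tau'|\le\frac12$. Let $y\in Y$ be orthogonal to the range of $T_{\tau'}$, and choose $W^k$ with $T_\tau W^k\to y$. Then
\[
\|y\|_Y^2=\lim_{k\to\infty}\langle y,(T_\tau-T_{\tau'})W^k\rangle_Y\le\tfrac12\|y\|_Y^2,
\]
so $y=0$, and $T_{\tau'}$ has dense range as well. By Lemma \ref{ode}, $T_0$ has dense range. After finitely many steps, so does $T_1$.

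Thus for each $N$ there is $V^N\in H^4(D)$ with $\|T_1V^N-(f,g)\|_Y\le1/N$. By Lemma \ref{H3}, the functions $V^N$ are bounded in $H^3(D)$ and their traces are bounded in $H^3(\Gamma)$. A subsequence converges to some $V$ weakly in both senses and strongly in $H^1(D)$. Along it $\Pi_NV^N\to V$ in $H^1(D)$, so $\cL_1^NV^N\to A_1\p_1V+A_2\p_2V+A_0V$ in $L^2(D)$. Hence $V$ solves \eqref{lin}, and \eqref{solveest} follows from \eqref{H3est} by weak lower semicontinuity.
\end{proof}

\section{The existence and uniqueness of the transonic flow}\label{nonlinear}

We now prove Theorem \ref{main}. Constants may depend on $h_1$ and $B_{in}$ unless stated otherwise.

\medskip
\noindent{\bf Step 1. The fixed point.}
Extend $B_{in}$ evenly and $h_1$ oddly across $x_2=\pm1$. By \eqref{compat}, both extensions belong to $H^3(\T)$. By \eqref{recover}, the entrance conditions in \eqref{bc} read
\begin{equation}\label{data}
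V^\flat=g:=\big(\epsilon B_{in}-\tfrac12\epsilon^2h_1^2,\ \epsilon h_1\big)\quad\text{on }\Gamma.
\end{equation}
Choose $C_1$ such that $C_*\|g\|_{H^3(\Gamma)}\le C_1\epsilon$ for $0<\epsilon\le1$, and let
\[
\Sigma=\{\hat V\in H^3(D):\ \|\hat V\|_3\le C_1\epsilon\}.
\]
By weak compactness, $\Sigma$ is complete in the $L^2$ metric. For small $\epsilon$ and $\hat V\in\Sigma$, we have $\|A_i(x_1,\hat V)-\bar A_i\|_3\le C\epsilon<\delta_2$. Proposition \ref{solve} then gives a unique solution $V=:\mathcal T\hat V$ of $L[\hat V]V=0$ and \eqref{data}, and
\begin{equation}\label{bound}
\|V\|_3+\|V\|_{H^3(\Gamma)}\le C_1\epsilon.
\end{equation}
So $\mathcal T$ maps $\Sigma$ into itself.

Next let $V,W,\hat V,\hat W$ be Lipschitz, with $\hat V$ and $\hat W$ small in $W^{1,\infty}(D)$. Suppose that $L[\hat V]V=L[\hat W]W=0$ and $V^\flat=W^\flat$ on $\Gamma$. Then $L[\hat V](V-W)=(L[\hat W]-L[\hat V])W$, and Lemma \ref{L2} gives
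\begin{equation}\label{diff}
\|V-W\|\le C\|W\|_{W^{1,\infty}(D)}\|\hat V-\hat W\|.
\end{equation}
Both this constant and the required smallness depend only on the background flow. Hence $\mathcal T$ is a contraction for small $\epsilon$. Its fixed point $V$ solves \eqref{system} and \eqref{data}, and satisfies \eqref{bound}. Taking $\hat V=V$ and $\hat W=W$ in \eqref{diff} shows that there is no other solution in a fixed small ball of $W^{1,\infty}(D)$.

\medskip
\noindent{\bf Step 2. The wall condition and uniqueness.}
The equations \eqref{system} and the data \eqref{data} are invariant under the reflection
\[
V\mapsto(V_1,V_2,-V_3)(x_1,2-x_2).
\]
By uniqueness, $V$ equals its reflection. Since $x_2\mapsto2-x_2$ fixes both $1$ and $-1$ in $\T$, it follows that $u_2=V_3=0$ on $x_2=\pm1$. Thus \eqref{recover} defines a solution of \eqref{model} and \eqref{bc} in $\Omega$, and \eqref{bound} gives the bounds for $u_1$ and $u_2$ in \eqref{mainest}.

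Conversely, take any solution of \eqref{model} and \eqref{bc} that is close to the background flow in $W^{1,\infty}(\Omega)$. Because $u_2$ vanishes on the walls, the same reflection extends it to a small Lipschitz solution of \eqref{system} and \eqref{data} on $D$. By Step 1, it coincides with $V$.

\medskip
\noindent{\bf Step 3. The Bernoulli function and the vorticity.}
The momentum equations give
\begin{equation}\label{crocco}
\nabla B=\omega\,(u_2,-u_1),\qquad \omega=\p_1u_2-\p_2u_1.
\end{equation}
By the continuity equation there is a stream function $\psi$ on $\Omega$ with $\nabla\psi=a\rho(-u_2,u_1)$ and $\psi(L_0,-1)=0$. Put $\psi_0=\psi(L_0,\cdot)$. The interior and trace bounds in \eqref{bound} give
\[
\|\psi\|_{H^4(\Omega)}+\|\psi_0\|_{H^4(-1,1)}\le C,\qquad \p_2\psi\ge C^{-1}.
\]
Since $\psi$ is constant on each wall, $\psi(x_1,\cdot)$ maps $[-1,1]$ onto the same interval $J$ for every $x_1$. Each level curve of $\psi$ is therefore a graph over $[L_0,L_1]$, and $B$ is constant on it by \eqref{crocco}. Hence
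\begin{equation}\label{BF}
B-B_0=\epsilon F(\psi),\qquad F=B_{in}\circ\psi_0^{-1}.
\end{equation}
We have $F^{(k)}\circ\psi_0=\big((\psi_0')^{-1}\p_2\big)^kB_{in}$. Since $1/\psi_0'$ is bounded in $H^3(-1,1)$, the operator $(\psi_0')^{-1}\p_2$ is bounded from $H^k$ to $H^{k-1}$ for $1\le k\le4$. Thus $\|F\|_{H^4(J)}\le C$.

A derivative of $F(\psi)$ of order at most four is a sum of terms
\[
F^{(k)}(\psi)\,\p^{\sigma^1}\psi\cdots\p^{\sigma^k}\psi,\qquad |\sigma^i|\ge1,\quad |\sigma^1|+\dots+|\sigma^k|\le4.
\]
The derivatives of $\psi$ up to order two are bounded. If $k\le3$, then $F^{(k)}$ is bounded, and at most one factor has order greater than two; that factor is bounded in $L^2(\Omega)$. If $k=4$, all the factors are of first order, and the substitution $x_2\mapsto\psi(x_1,x_2)$ gives $\|F^{(4)}(\psi)\|_{L^2(\Omega)}\le C\|F^{(4)}\|_{L^2(J)}$. After approximating $F$ by smooth functions, we conclude that $\|F(\psi)\|_{H^4(\Omega)}\le C$. This completes the proof of \eqref{mainest}.

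By \eqref{crocco}, $\omega=-\epsilon B_{in}'/u_1$ at the entrance, so $\omega\not\equiv0$ if $B_{in}$ is not constant. If $B_{in}$ is constant, then so is $B$ by \eqref{BF}, and $\omega\equiv0$.

\medskip
\noindent{\bf Step 4. The sonic curve.}
By \eqref{bound} and the Sobolev embedding, $\|M^2-\bar M^2\|_{C^1(\overline\Omega)}\le C\epsilon$. By \eqref{ident}, $(\bar M^2)'$ has a positive lower bound. So for small $\epsilon$ we have $\p_1M^2\ge C^{-1}$ in $\overline\Omega$, with $M<1$ at the entrance and $M>1$ at the exit. For each $x_2$ there is therefore exactly one sonic point $x_1=\xi(x_2)$, and $\xi\in C^1([-1,1])$ by the implicit function theorem. Finally,
\[
|\xi|\le C\,|\bar M^2(\xi)-1|=C\,|(\bar M^2-M^2)(\xi,x_2)|\le C\epsilon,\qquad
|\xi'|=\frac{|\p_2M^2|}{\p_1M^2}(\xi,x_2)\le C\epsilon.
\]
This is \eqref{sonic}, and Theorem \ref{main} is proved. \qed

\end{document}
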